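# The Compact Genetic Algorithm on Linear Functions: A Sharp Population Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract:** The compact genetic algorithm (cGA) is a basic estimation-of-distribution algorithm with a single parameter, the population size $K$. Its runtime on linear functions of $n$ bits has been understood only when $K$ is large enough to suppress genetic drift. This paper treats the remaining range, with the standard margins $1/n$. On the linear function BinVal there is a sharp threshold at $K=\kappa_* n$, where $\kappa_*\approx0.766$ solves an explicit equation. Below it the runtime is $e^{\Omega(n)}$, and the same holds on LeadingOnes. Above it the expected runtime is $O(Kn)$. For $K\ge3n$, the bound $O(Kn)$ holds for every strictly monotone function, so the best worst-case runtime of the cGA on linear functions is $\Theta(n^2)$. Finally, the runtime on Dynamic BinVal is superpolynomial whenever $K=o(n/\log^2n)$. This disproves the $O(n\log n)$ conjecture of Florescu, Kaufmann, Lengler and Schaller.

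## 1 Introduction

Linear functions are the standard test class for randomized search heuristics. The simplest evolutionary algorithm optimizes each of them in $O(n\log n)$ expected steps (Droste et al., 2002). For estimation-of-distribution algorithms, which update a probability distribution instead of a population, much less is known (Krejca and Witt, 2020). The difficulty is genetic drift, the accumulation of sampling noise in the distribution (Doerr and Zheng, 2020).

The cGA of Harik et al. (1999) is among the most studied of these algorithms. Droste (2006) analyzed it on linear functions, without margins, and obtained the bound $O(Kn)$ for $K\ge n^{1+\varepsilon}$. Witt (2018) showed that the runtime on BinVal is $\Theta(Kn)$ for polynomial $K=\Omega(n\log n)$. On LeadingOnes, Chwiałkowski et al. (2025) proved the bound $O(Kn\log n)$ for $K=\Omega(n\log^2n)$, and left lower bounds open. All these upper bounds take $K$ so large that genetic drift is negligible.

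Smaller populations have looked promising. The margins allow a frequency that has drifted to the wrong end to recover, and on OneMax a logarithmic population is expected to be efficient (Lengler et al., 2021). Florescu et al. (2024) proved a quasi-linear runtime on Dynamic BinVal for $K=\Theta(\log^2n)$, after shrinking the margins to $1/(n\log^7n)$. They conjectured a runtime of $O(n\log n)$ for the standard margins $1/n$ and $K=C\log n$.

In this paper, we show that the standard margins have a cost that these analyses do not see. An upward step is lost whenever the frequency already sits at its upper margin, and selection must make up for the loss. On BinVal, LeadingOnes and Dynamic BinVal, selection acts on at most one position per iteration. This is not enough unless $K$ is nearly linear in $n$.

We obtain three results. First, we locate the exact threshold on BinVal. Second, we show that $K\ge3n$ suffices for all strictly monotone functions, even though genetic drift is then not negligible. This improves the best guarantee for BinVal from $O(n^2\log n)$ to the optimal order $n^2$. Third, we disprove the conjecture on Dynamic BinVal.

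Section 2 fixes the setting. Section 3 presents the threshold, Section 4 treats linear and monotone functions, and Section 5 treats Dynamic BinVal. Section 6 concludes. The proofs are in Appendix A.

## 2 The setting

### 2.1 The algorithm

The cGA maximizes $f:\{0,1\}^n\to\mathbb R$. It maintains frequencies $p_1,\dots,p_n$, all initially $1/2$. Iteration $t=0,1,\dots$ has three steps.

1. Sample $x$ and $y$ independently. Their bits are independent, and bit $i$ equals 1 with probability $p_i$.
2. If $f(x)<f(y)$, exchange $x$ and $y$.
3. Replace each $p_i$ by $p_i+(x_i-y_i)/K$, capped to $[1/n,1-1/n]$.

The runtime $\tau$ is the number of iterations until the optimum is first sampled. We let the algorithm run forever, and write $\mathcal F_t$ for its history before iteration $t$. We use the customary convention of well-behaved frequencies (Doerr, 2021).

**Assumption 1.** *The number $M=K(1-2/n)$ is a positive even integer.*

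The admissible values of $K$ are thus spaced about 2 apart. Throughout, $\kappa=K/n$, $\ell=\ln n$, and $n$ is sufficiently large.

### 2.2 Examples

A function is *strictly monotone* if changing any bit from 0 to 1 strictly increases it. It is *linear* if $f(x)=\sum_iw_ix_i$ with nonzero weights. By the symmetry of the cGA we may take the weights positive, so linear functions are strictly monotone.

**Example 1** (BinVal). This is the linear function $f(x)=\sum_i2^{n-i}x_i$.

**Example 2** (LeadingOnes). Here $f(x)=\sum_i\prod_{j\le i}x_j$.

**Example 3** (Dynamic BinVal). The weights of BinVal are permuted uniformly at random, independently in each iteration.

In all cases the optimum is $(1,\dots,1)$.

### 2.3 Levels and signals

The *level* of position $i$ is $k_i=K(1-1/n-p_i)\in\{0,\dots,M\}$. Level 0 is the upper margin, and the initial level is $M/2$. Let $p(k)$ be the frequency at level $k$, and put
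$$v(k)=2p(k)(1-p(k)),\qquad v_i=v(k_i),\qquad S_j=\prod_{i\le j}(1-v_i),\qquad S=S_n,\qquad S_0=1 .$$
Note that $v(k)=v(M-k)$ and $1/n\le v(0)\le2/n$.

Let $D$ be the set of positions where the two samples differ. Given $\mathcal F_t$, it contains each $i$ independently with probability $v_i$, so $S$ is the probability that $x=y$. Given $\mathcal F_t$ and $i\in D$, the step of $p_i$ before capping is upward with probability $(1+s_i)/2$. This defines the *signal* $s_i$.

**Lemma 1.** *Condition on $\mathcal F_t$, on $D$, and on the common bits of the samples outside $D$.*

*a) In Examples 1–3 there is at most one decisive position $i^*\in D$. Its step is upward. Given $i^*$, the steps of the other positions in $D$ are independent and fair. For BinVal, $i^*=\min D$ and $s_i=S_{i-1}$. For LeadingOnes, $i^*$ is $\min D$ or absent, and $s_i\le S_{i-1}$. For Dynamic BinVal, $i^*$ is uniform in $D$.*

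*b) Let $f$ be strictly monotone and $D\neq\emptyset$. If $(1+a_i)/2$ is the conditional probability of an upward step at $i\in D$, then $a_i\ge0$ and $\sum_{i\in D}a_i\ge1$. In particular, $s_i\ge S$.*

*Proof.* See Appendix A.1.

### 2.4 Connection with earlier analyses

The separation of decisive steps from fair ones is due to Sudholt and Witt (2019). Florescu et al. (2024) observe that a monotone function always gives a signal to some position, and Lemma 1 b) is a quantitative form of this. Our products of one-bit potentials are used as in the negative drift method of Hajek (1982). The failure we find is analogous to the error threshold of Eigen (1971), and to the population threshold of the $(1,\lambda)$ algorithm (Rowe and Sudholt, 2014).

Table 1 lists the results.

| Function | Population size | Runtime |
|---|---|---|
| BinVal, LeadingOnes | $K\le(\kappa_*-\varepsilon)n$ | $e^{\Omega(n)}$ |
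| BinVal | polynomial $K\ge(\kappa_*+\varepsilon)n$ | $\Theta(Kn)$ |
| Any strictly monotone function | $K\ge3n$ | $O(Kn)$ |
| Dynamic BinVal | $K=o(n/\log^2n)$ | superpolynomial |

*Table 1: Runtime of the cGA with margins $1/n$.*

## 3 The population threshold

### 3.1 The critical constant

For $0<s\le1$, define
$$\rho=\frac{1-s}{1+s},\qquad \Phi_\kappa(s)=\sum_{k\ge0}\frac{\kappa}{\kappa+k}\,\rho^k,\qquad h_\kappa(s)=\frac{1+s}{\Phi_\kappa(s)},$$
and
$$I(\kappa)=\int_0^1\frac{ds}{h_\kappa(s)}=\sum_{k\ge0}\frac{\kappa}{\kappa+k}\int_0^1\frac{\rho^k}{1+\rho}\,d\rho .$$
The function $I$ is continuous and increases strictly from $\ln2$ to $\infty$. Let $\kappa_*$ be the unique solution of
$$I(\kappa_*)=1 .$$
Since $I(1)=\pi^2/12+(\ln2)^2/2>1$, we have $\kappa_*<1$. Numerically, $\kappa_*\approx0.766$.

Here is a heuristic derivation. Near the upper margin, the one-step variance of a frequency is proportional to its distance from 1. Under a constant signal $s$, the level therefore has a stationary law proportional to $\rho^k/(\kappa+k)$, and it equals 0 with probability $1/\Phi_\kappa(s)$. Upward steps are then lost to capping at rate $h_\kappa(s)/n$.

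In equilibrium this loss equals the rate at which the position is decisive. On BinVal that rate is $S_{i-1}-S_i$. As a function of $i/n$, the signal thus solves $s'=-h_\kappa(s)$ with $s(0)=1$, and it vanishes at $I(\kappa)$. If $I(\kappa)<1$, a constant fraction of the positions receives essentially no signal.

### 3.2 Runtime on either side

**Theorem 1.** *For every $\varepsilon>0$ there is $c>0$ such that, on BinVal and on LeadingOnes, every $K\le(\kappa_*-\varepsilon)n$ satisfies*
$$\mathbb P(\tau\le e^{cn})\le e^{-cn}.$$

*Proof.* See Appendices A.2 and A.3.

**Theorem 2.** *For every $\varepsilon>0$ there is $C$ such that, on BinVal, every $K\ge(\kappa_*+\varepsilon)n$ satisfies $\mathbb E\tau\le CKn$.*

*Proof.* See Appendix A.5.

The next bound shows that Theorem 2 is tight for polynomial $K$.

**Proposition 1.** *In Examples 1–3, for every $K$ and every $T\le Kn/48$, we have $\mathbb P(\tau\le T)\le2Te^{-n/800}$.*

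*Proof.* See Appendix A.3.

Lower bounds of this order were known for BinVal (Droste, 2006; Witt, 2018), and for Dynamic BinVal with $K=\Omega(n)$ (Florescu et al., 2024). For LeadingOnes, the proposition shows that the upper bound of Chwiałkowski et al. (2025) is tight up to a factor $\log n$.

Theorem 1 also separates the cGA from the univariate marginal distribution algorithm. The latter optimizes LeadingOnes in $O(n^2)$ evaluations with a logarithmic population (Dang and Lehre, 2015).

## 4 Linear and monotone functions

**Theorem 3.** *There is an absolute constant $C$ such that $\mathbb E\tau\le CKn$ for every $K\ge3n$ and every strictly monotone $f$. This remains true if a new strictly monotone function is chosen before each iteration, possibly depending on the past.*

*Proof.* See Appendix A.4.

The theorem covers Dynamic BinVal. There, the bound $O(Kn)$ was known for $K\ge C'n\log n$ and modified margins (Florescu et al., 2024).

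**Corollary 1.** *With $f$ ranging over the linear functions, $\inf_K\sup_f\mathbb E\tau=\Theta(n^2)$.*

*Proof.* For the upper bound, take the smallest admissible $K\ge3n$. For the lower bound, use BinVal. Apply Theorem 1 if $K\le\kappa_*n/2$, and otherwise Proposition 1 with $T=\lfloor\kappa_*n^2/96\rfloor$. ∎

## 5 Dynamic BinVal

On Dynamic BinVal the signal is shared equally among the differing positions. Selection supplies at most one upward step per iteration. When nearly all frequencies are at the upper margin, capping removes slightly more than one.

**Theorem 4.** *There is $c>0$ such that, on Dynamic BinVal, for all $K\le n$ and $T\ge1$,*
$$\mathbb P(\tau\le T)\le4T^2e^{-c\Gamma},\qquad \Gamma=\max\Big\{\frac n{K^3},\ \min\big(\sqrt K,\sqrt{n/K}\big)\Big\}.$$
*For integers $2\le K\le n^{1/3}$, the bound with $\Gamma=n/K^3$ holds without Assumption 1.*

*Proof.* See Appendix A.6.

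For $K=C\log n$ the runtime is thus $\exp(\Omega(n/\log^3n))$ with high probability, instead of the conjectured $O(n\log n)$. The bound is asymptotic and does not conflict with experiments at moderate $n$.

Since $\Gamma\ge\min(n^{1/7},\sqrt{n/K})$, the runtime is superpolynomial for all $K=o(n/\log^2n)$. No other choice of $K$ rescues the conjecture.

**Corollary 2.** *On Dynamic BinVal, $\tau=\Omega(n^2/\log^2n)$ with probability $1-o(1)$, uniformly in $K$.*

*Proof.* If $K\le c'n/\ell^2$ for a small constant $c'$, apply Theorem 4 with $T=n^2$. Otherwise apply Proposition 1. ∎

## 6 Conclusion

With the standard margins, the cGA needs a population of linear size to optimize all linear functions in polynomial time, and such a population yields the optimal worst-case runtime $\Theta(n^2)$. On BinVal, the change from exponential to quadratic runtime occurs at $K=\kappa_*n$.

Two questions are not settled here. First, the critical value of $K/n$ for the whole class of linear functions lies between $\kappa_*$ and 3, and we do not know whether it equals $\kappa_*$. Second, on LeadingOnes we have proved only the lower side of the threshold.

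## A Appendix

We write $\mathbb E_t$ for expectation given $\mathcal F_t$, and $\Delta X=X(t+1)-X(t)$. The subscript $\kappa$ is dropped from $h$ and $\Phi$ when no confusion can arise.

### A.1 Proof of Lemma 1

Under the conditioning, the signs $\xi_i=x_i-y_i$, $i\in D$, taken before any exchange, are independent and uniform.

a) On BinVal and Dynamic BinVal, the winner is decided by the position $i^*\in D$ of largest weight. The step at $i\in D$ is $\xi_i\xi_{i^*}$.

On LeadingOnes, consider the first position at which the samples are not both 1. If it lies in $D$, it equals $\min D$ and decides in the same way. Otherwise there is a tie, and the steps are the $\xi_i$. The claims follow.

b) Let $F(\xi)=\operatorname{sgn}(f(x)-f(y))$. The difference $f(x)-f(y)$ is odd in $\xi$ and strictly increasing in each $\xi_i$. The step at $i$ is $\xi_i(F+\mathbf 1_{\{F=0\}})$, and the set $\{F=0\}$ is symmetric. Hence $a_i=\mathbb E[\xi_iF]\ge0$.

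No two zeros of $F$ are comparable. Assign opposite random signs to each pair $\{\xi,-\xi\}$ of zeros. This gives an odd, nondecreasing, $\pm1$-valued function $F^\sharp$ whose average over the random signs is $F$.

For such a function, $\mathbb E[\xi_iF^\sharp]$ is the influence of coordinate $i$. The Poincaré inequality on the cube states that the sum of the influences is at least the variance (O'Donnell, 2014, Chapter 2), and here the variance is 1. Averaging gives $\sum_ia_i\ge1$.

Finally, $a_i=1$ when $D=\{i\}$. Therefore $s_i\ge\prod_{j\ne i}(1-v_j)\ge S$. ∎

### A.2 The signal profile

In this subsection, $f$ is BinVal or LeadingOnes, $n/\ell^2\le K\le3n$, and the initial state is arbitrary. All estimates are uniform in these choices. Put
$$m=\lfloor n/\ell^3\rfloor,\qquad R=\lceil\ell^4\rceil,\qquad L=4R^2n\lceil2\ell\rceil,\qquad L_*=\lceil2\ell^3\rceil L .$$

The function $h$ is increasing and at most 2. Moreover,
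$$\frac{h(s)}s=\frac2{(1-\rho)\Phi(s)},$$
and $(1-\rho)\Phi(s)$ is the mean of $\kappa/(\kappa+k)$ under a geometric law with ratio $\rho$. So $h(s)/s$ is nonincreasing and at least 2.

**Lemma 2.** *Fix $\sigma\in[\ell^{-2},1]$, a set $B$ of $m$ positions, and a time $t_0$. Outside an event of probability at most $2\exp(-n^{3/5})$, the following holds. If $s_i(t)\le\sigma$ for all $i\in B$ and $t_0\le t<t_0+L$, then at time $t_0+L$*
$$\sum_{i\in B}v_i\ge\Big(1-\frac1\ell\Big)\frac mn\,\frac{h(\sigma)}\sigma,\qquad \#\{i\in B:k_i=0\}\le m\Big(\frac1{\Phi(\sigma)}+\frac2\ell\Big).\tag{1}$$

*Proof.* Take $t_0=0$. Let $z_i=\min(k_i,M-k_i,R)$, so that $v_i\ge v(z_i)$.

*A comparison chain.* Let $P$ be the birth-and-death kernel on $\{0,\dots,R\}$ with
$$P(z,z+1)=v(z)\frac{1-\sigma}2\quad(z<R),\qquad P(z,z-1)=v(z)\frac{1+\sigma}2\quad(z>0).$$
Since $v\le1/2$, the kernel $P$ preserves nondecreasing functions.

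Suppose that $s_i(t)\le\sigma$. Position $i$ steps toward its nearer margin with probability $v_i(1\pm s_i)/2\le v_i(1+\sigma)/2$, and away from it with probability at least $v_i(1-\sigma)/2$. Hence, for every nondecreasing $g$,
$$\mathbb E_t\,g(z_i(t+1))\ge Pg(z_i(t)).\tag{2}$$
This also holds when $\min(k_i,M-k_i)>R$, because $z_i$ then stays at $R$.

Let $\rho=(1-\sigma)/(1+\sigma)$. By detailed balance, the invariant law of $P$ is $\pi(z)\propto\rho^z/v(z)$. For $z\le R$ we have
$$nv(z)=2(1+z/\kappa)(1+O(\ell^7/n)),\qquad nv(z)\le\ell^7 .$$
Also $\rho^R\le e^{-\ell^2}$ and $1-\rho\ge\ell^{-2}$. It follows that
$$\pi(0)=\frac{1+O(n^{-1/2})}{\Phi(\sigma)},\qquad \pi(nv)=\big(1+O(n^{-1/2})\big)\frac{h(\sigma)}\sigma .\tag{3}$$

Under a monotone coupling, all copies of $P$ have met once the copy started at $R$ reaches 0. That copy needs at most $R(R+1)$ attempted steps in expectation, and it attempts one with probability at least $1/n$ per iteration. By Markov's inequality, the copies meet within $4R^2n$ iterations with probability at least $1/2$. Thus $P^L(z,\cdot)$ is within $1/n$ of $\pi$ in total variation.

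*Concentration.* Let $\varphi:\{0,\dots,R\}\to[0,\ell^7]$ be nondecreasing. Put
$$g_t=P^{L-t}\varphi,\qquad G_t=\sum_{i\in B}g_t(z_i(t)).$$
Then $G_0\ge m(\pi(\varphi)-\ell^7/n)$. By (2), $\mathbb E_tG_{t+1}\ge G_t$ whenever all signals in $B$ are at most $\sigma$.

We have $G_{t+1}-\mathbb E_tG_{t+1}=X_t-\mathbb E_tX_t$, where
$$X_t=\sum_{i\in B}\big[g_{t+1}(z_i(t+1))-g_{t+1}(z_i(t))\big].$$
Here $|X_t|\le\ell^7N_t$, where $N_t$ counts the $i\in B\cap D$ with $\min(k_i,M-k_i)\le R$. Given $\mathcal F_t$, this is a sum of independent indicators with mean at most $mv(R)\le\ell^4$. Hence $\mathbb E_te^{2N_t/\ell^4}\le e^3$.

With $\nu=n^{-1/3}$, we get $\mathbb E_t[X_t^2e^{\nu|X_t|}]\le2e^3\ell^{22}\le\ell^{23}$, and so
$$\mathbb E_te^{-\nu(X_t-\mathbb E_tX_t)}\le e^{\nu^2\ell^{23}} .$$
The exponential Markov inequality gives
$$\mathbb P\Big(\sum_{t<L}(X_t-\mathbb E_tX_t)\le-\frac m\ell\Big)\le e^{-\nu m/\ell+\nu^2\ell^{23}L}\le e^{-n^{3/5}} .$$
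Outside this event, the hypothesis on the signals implies
$$\sum_{i\in B}\varphi(z_i(L))\ge m\big(\pi(\varphi)-\ell^7/n-1/\ell\big).$$
Apply this to $\varphi=nv$ and to $\varphi=\mathbf 1_{\{z\ge1\}}$. Together with (3) and $h(\sigma)/\sigma\ge2$, this proves (1). ∎

Define the blocks $B_b=\{bm+1,\dots,(b+1)m\}$ and the deterministic sequence
$$\sigma_0=1,\qquad \sigma_{b+1}=\sigma_b\exp\Big(-\Big(1-\frac1\ell\Big)\frac mn\,\frac{h(\sigma_b)}{\sigma_b}\Big).$$
Let $J$ be the first $b$ such that $\sigma_b<\ell^{-2}$ or $(b+1)m>n$.

**Lemma 3.** *a) Uniformly in $b<J$,*
$$\sigma_b-\sigma_{b+1}=(1+o(1))\frac mn\,h(\sigma_b),\qquad \int_{\sigma_J}^1\frac{ds}{h(s)}=(1+o(1))\frac{Jm}n .$$

*b) For each $t\ge L_*$, with probability at least $1-e^{-\sqrt n}$, the following hold at time $t$. We have $S_{bm}\le\sigma_b$ for all $b\le J$. For all $b<J$, the bounds (1) hold with $B=B_b$ and $\sigma=\sigma_b$.*

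*Proof.* a) For $b<J$, the exponent in the recursion is at most $2/\ell$ in absolute value. This gives the first relation, and also $\sigma_{b+1}/\sigma_b\to1$. Since $h(s)$ increases and $h(s)/s$ does not, $h=(1+o(1))h(\sigma_b)$ on $[\sigma_{b+1},\sigma_b]$. Summing over $b$ gives the second relation.

b) By the Markov property we may take $t=L_*$. Note that $JL\le L_*$. Apply Lemma 2 to every pair $(B_b,\sigma_b)$ with $b<J$ and every $t_0\le L_*-L$. The exceptional events have total probability at most $e^{-\sqrt n}$.

Outside them, suppose that $S_{bm}\le\sigma_b$ during $[bL,L_*]$, which is trivial for $b=0$. By Lemma 1 a), the signals in $B_b$ are at most $\sigma_b$ during that period. So (1) holds during $[(b+1)L,L_*]$, and at those times
$$S_{(b+1)m}\le S_{bm}\exp\Big(-\sum_{i\in B_b}v_i\Big)\le\sigma_{b+1}.$$
Induction on $b$ completes the proof. ∎

### A.3 Proof of Theorem 1 and Proposition 1

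**Product potentials.** Let $u>0$ be nonincreasing on $\{0,\dots,M\}$. Extend it by $u(-1)=u(0)$ and $u(M+1)=u(M)$, which accounts for capping. Put
$$\mu(k)=\frac{u(k-1)+u(k+1)}{2u(k)},\qquad r(k)=\frac{u(k-1)-u(k+1)}{u(k-1)+u(k+1)} .$$
A fair step multiplies $u(k)$ by $\mu(k)$ on average. An upward step of the frequency multiplies it by $\mu(k)(1+r(k))$. For $U=\prod_{i\in B}u(k_i)$, Lemma 1 a) therefore gives
$$\frac{\mathbb E_tU(t+1)}{U(t)}=\mathbb E_t\Big[\big(1+r(k_{i^*})\mathbf 1_{\{i^*\in B\}}\big)\prod_{i\in D\cap B}\mu(k_i)\Big].\tag{4}$$

We now choose $u$. Let $\eta=1/100$ and
$$H=\sum_{k<M/2}\frac2{v(k)},\qquad \alpha=\frac\eta{MH},\qquad u(0)=1,\qquad u(k)-u(k+1)=d_k:=2\alpha\sum_{j=0}^k\frac{\operatorname{sgn}(M/2-j)}{v(j)} .$$
Comparison with an integral gives $n\le H\le n+2+K\ell$. By the symmetry of $v$, we have $d_M=0$ and $0\le d_k\le\alpha H=\eta/M$. Consequently
$$u(k)\ge1-\frac{\eta k}M\ge p(k),\qquad r(k)\le1.02\,\alpha H,\qquad v(k)(\mu(k)-1)=-\frac{\alpha\operatorname{sgn}(M/2-k)}{u(k)} .$$
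The sequence $d_{-1}=0,d_0,\dots,d_{M/2-1}=\eta/M$ is concave. Thus $u(k)\le1-\eta/4$ for $k\ge M/2$.

Since $u(k)\ge p(k)$, iteration $t$ samples the optimum with conditional probability at most $2U(t)$.

Let $B$ consist of the last $|B|$ positions, and write $S^B=S_{n-|B|}$. For Dynamic BinVal we use only $B=\{1,\dots,n\}$. The event $i^*\in B$ requires that no position before $B$ lies in $D$. The latter event has probability $S^B$ and is independent of $D\cap B$. So (4) yields
$$\ln\frac{\mathbb E_tU(t+1)}{U(t)}\le-\alpha\sum_{i\in B}\frac{\operatorname{sgn}(M/2-k_i)}{u(k_i)}+1.02\,\alpha HS^B\le\frac{3\eta}M .\tag{5}$$

**Proof of Proposition 1.** Take $B=\{1,\dots,n\}$. Then $U(0)\le e^{-\eta n/4}$. For $t\le Kn/48\le Mn/24$, (5) gives $\mathbb EU(t)\le e^{-\eta n/8}$. Sum over $t<T$. ∎

**Proof of Theorem 1.** We may assume $\varepsilon<\kappa_*$. Define $\beta>0$ by $I(\kappa_*-\varepsilon)=1-2\beta$. Take $|B|=\lfloor n/2\rfloor$ if $K<n/\ell^2$, and $|B|=\lfloor\beta n\rfloor$ otherwise.

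Let $\mathcal A$ be the set of states in which fewer than $\eta|B|$ positions of $B$ have level at least $M/2$. Outside $\mathcal A$, and in particular at time 0, we have $U\le e^{-c_0n}$ for some $c_0=c_0(\varepsilon)\in(0,1)$. By (5), $\mathbb E_tU(t+1)\le2e^{-c_0n}$ outside $\mathcal A$. In $\mathcal A$, (5) gives
$$\mathbb E_tU(t+1)\le e^{\theta_t}U(t),\qquad \theta_t:=\alpha\big(1.02\,HS^B(t)-0.97\,|B|\big).$$

Put $Z_0=0$ and $Z_{t+1}=\max(Z_t+\theta_t,0)$, which is $\mathcal F_t$-measurable. Then $W_t=U(t)e^{-Z_t}$ satisfies $\mathbb E_tW_{t+1}\le W_t+2e^{-c_0n}$ in every state. Hence $\mathbb EW_t\le2(t+1)e^{-c_0n}$, and
$$\mathbb P(\text{iteration }t\text{ samples the optimum})\le4(t+1)e^{-c_0n/2}+\mathbb P(Z_t>c_0n/2).\tag{6}$$
We claim that the last probability is at most $te^{-n}$.

*Case $K<n/\ell^2$.* Here $H=(1+o(1))n$ and $S^B\le(1-v(0))^{n/2}=e^{-1}+o(1)$. Since $1.02/e<0.97/2$, every $\theta_t$ is negative, and $Z_t=0$.

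*Case $K\ge n/\ell^2$.* By Lemma 3 a),
$$\frac{Jm}n\le(1+o(1))I(\kappa)\le1-\beta .$$
So $(J+1)m\le n$, which forces $\sigma_J<\ell^{-2}$. Also $S^B\le S_{Jm}$. Let $\chi_t$ be the indicator of $\{S^B(t)>\ell^{-2}\}$. Lemma 3 b) and the Markov property give
$$\mathbb E_t\chi_{t+L_*}\le e^{-\sqrt n}.\tag{7}$$
Because $H\le2n\ell$ and $\alpha H=\eta/M$, we have $\theta_t\le(\chi_t-\ell^{-2})/M$.

Suppose that $Z_t>c_0n/2$. Then, for some $t'<t$,
$$\sum_{t'\le j<t}(\chi_j-\ell^{-2})>c_0nM/2 .$$
The part of this sum over some residue class modulo $L_*$ then exceeds $c_0nM/(2L_*)$.

Take $\nu=\sqrt n/2$, and note that $e^{-\nu/\ell^2}(1+e^{\nu-\sqrt n})\le1$. By (7), the sum $Y$ over a fixed residue class satisfies $\mathbb Ee^{\nu Y}\le e^\nu$, where the factor $e^\nu$ accounts for its first term. Since $M/L_*\ge\ell^{-15}$, a union bound gives
$$\mathbb P(Z_t>c_0n/2)\le tL_*\exp\big(\nu-\nu c_0n\ell^{-15}/2\big)\le te^{-n}.$$

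This proves the claim. Summing (6) over $t<e^{c_0n/8}$ proves the theorem with $c=c_0/8$. ∎

### A.4 Proof of Theorem 3

We first show that it suffices for the two samples to coincide a constant fraction of the time. This needs an argument, because frequencies at the lower margin also produce equal samples.

**Lemma 4.** *For every $\sigma\in(0,1]$ there is $c>0$ with the following property. Let $K\ge n/2$, let the fitness functions be as in Theorem 3, and start from any state. If $T\ge Kn$ and $T^{-1}\sum_{t<T}\mathbb ES(t)\ge\sigma$, then $\mathbb P(\tau\le T)\ge c$.*

*Proof.* In this proof, constants may depend on $\sigma$. Put $\Lambda=200/\sigma$, $A=e^\Lambda-1$ and $\gamma=1/(4A)$, so that $\gamma\Lambda\le1/4$. On $[1/n,1]$, define
$$g(p)=n\ln\Big(1+\frac A{np}\Big),\qquad w(p)=\exp\Big(\gamma\int_p^1g\Big),\qquad \psi(p)=(1-p)w(p).$$

The function $x\ln(1+A/x)$ increases from $\Lambda$ to $A$ on $[1,\infty)$, and $\ln(1+z)\le\sqrt z$. Hence
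$$\Lambda\le pg\le A,\qquad g\le n\Lambda,\qquad -pg'\le n,\qquad pg^2\le nA .$$
It follows that $p^{-\gamma\Lambda}\le w\le p^{-1/4}$, and
$$-\psi'=w\big(1+\gamma(1-p)g\big)\ge\gamma\Lambda\frac wp,\qquad \psi''=w\big(2\gamma g+(1-p)(\gamma^2g^2-\gamma g')\big)\le2\gamma n\frac wp .$$

Between adjacent levels, $p$ varies by a factor of at most 3, and $w$ by a factor of at most $e^{2\gamma\Lambda}\le e^{1/2}$. So $w/p$ varies by a factor of less than 5. Note also that $2p(1-p)\cdot w/p=2\psi$.

At an interior level, with $p=p_i$, the drift of $\psi(p_i)$ equals
$$\frac{v_i}2\Big[\psi\big(p+\tfrac1K\big)+\psi\big(p-\tfrac1K\big)-2\psi(p)\Big]-\frac{v_is_i}2\Big[\psi\big(p-\tfrac1K\big)-\psi\big(p+\tfrac1K\big)\Big].$$
By the preceding bounds, this is at most
$$\frac{10\gamma n}{K^2}\psi(p)-\frac{\gamma\Lambda s_i}{5K}\psi(p).$$
At the lower margin the drift is $-\frac12v_i(1+s_i)[\psi(p)-\psi(p+1/K)]$, which obeys the same bound. At the upper margin, $\psi=O(1/n)$ and the drift is $O(1/(nK))$. Since $s_i\ge S$ and $n/K\le2$, at every level
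$$\mathbb E_t\Delta\psi(p_i)\le\frac\gamma K\Big(20-\frac{40S}\sigma\Big)\psi(p_i)+\frac{C_1}{nK}.$$

Let $Z=1+\sum_i\psi(p_i)$, so that $1\le Z\le1+n^{5/4}$. Summing over $i$ and using the concavity of the logarithm,
$$\mathbb E_t\Delta\ln Z\le\frac\gamma K\Big(20-\frac{40S}\sigma\Big)+\frac{C_2}{KZ}.$$
Take expectations and sum over $t<T$. The hypothesis gives
$$\frac{C_2}T\sum_{t<T}\mathbb E\frac1{Z(t)}\ge20\gamma-\frac KT\ln(1+n^{5/4})\ge10\gamma .$$
So for some $t<T$ we have $\mathbb E[1/Z(t)]\ge c_1>0$, and thus $\mathbb P(Z(t)\le2/c_1)\ge c_1/2$.

Finally, $\ln(1/p)\le C_3(1-p)p^{-\gamma\Lambda}\le C_3\psi(p)$. Iteration $t$ therefore samples the optimum with conditional probability at least $\prod_ip_i\ge e^{-C_3Z(t)}$. ∎

We now prove Theorem 3, from an arbitrary initial state. Since $\int_0^\infty\frac{2+\ln(1+x)}{2(1+x)^2}\,dx=\frac32$ and $\frac1{2e}>0.183$, we can fix an absolute constant $A\ge1$ such that
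$$\frac1e\Big(\int_0^A\frac{2+\ln(1+x)}{2(1+x)^2}\,dx-1\Big)\ge0.182 .\tag{8}$$
Put
$$R=\lceil A\kappa\rceil,\qquad \omega_j=\frac\kappa{2(\kappa+j)},\qquad d_k=\sum_{j<R,\ j\le k}\omega_j,\qquad \Psi=\sum_{i=1}^n\sum_{k<k_i}d_k ,$$
where indices start at 0 and $d_{-1}=0$. Then $d_k\le R/2\le A\kappa$, so $0\le\Psi\le A\kappa Kn$.

Use the conditioning of Lemma 1. A position $i\in D$ at level $k$ changes $\Psi$ on average by at most
$$\frac{1-a_i}2d_k-\frac{1+a_i}2d_{k-1}\le\frac{d_k-d_{k-1}}2-a_id_{k-1}.$$
Indeed, $d_{-1}=0$ accounts for the upper margin, and capping at the lower margin only decreases $\Psi$. By Lemma 1 b), when $D\ne\emptyset$,
$$\sum_{i\in D}a_id_{k_i-1}\ge\min_{i\in D}d_{k_i-1}=\sum_{j<R}\omega_j\mathbf 1_{\{k_i>j\text{ for all }i\in D\}} .$$

Let $V_j=\sum_{i:k_i=j}v_i$ and $Q_j=\prod_{i:k_i\le j}(1-v_i)$. The probability that $D$ is nonempty and contains only positions of level greater than $j$ is $Q_j-S$. Therefore
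$$\mathbb E_t\Delta\Psi\le\frac12\sum_{j<R}\omega_jV_j-\sum_{j<R}\omega_jQ_j+A\kappa S .\tag{9}$$

Since $v(j)\le1/(n\omega_j)$, we have $\sum_{j<R}\omega_jV_j\le1$. With $W_j=V_0+\dots+V_j$, summation by parts then gives
$$\sum_{j<R}(\omega_j-\omega_{j+1})W_j\le1 .$$
At levels below $R$ we have $v_i\le2(1+A)/n$. Hence $Q_j\ge(1-O(1/n))e^{-W_j}$ for $j<R$.

Apply the tangent bound $e^{-W}\ge e^{-b}(1+b-W)$ with $W=W_j$ and $b=1+\ln(1+(j+1)/\kappa)$. For this value, $\omega_je^{-b}=(\kappa/e)(\omega_j-\omega_{j+1})$. Thus
$$\sum_{j<R}\omega_je^{-W_j}\ge\frac\kappa e\Big(\sum_{j<R}(\omega_j-\omega_{j+1})\Big(2+\ln\Big(1+\frac{j+1}\kappa\Big)\Big)-1\Big)\ge0.182\,\kappa .$$
The last step uses (8) and $\omega_j-\omega_{j+1}=\int_{j/\kappa}^{(j+1)/\kappa}\frac{dx}{2(1+x)^2}$.

Since $\kappa\ge3$, inequality (9) becomes
$$\mathbb E_t\Delta\Psi\le\frac\kappa6-0.18\,\kappa+A\kappa S\le\kappa\Big(AS-\frac1{100}\Big).$$
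Summing over $t<T=\lceil200AKn\rceil$ gives $T^{-1}\sum_{t<T}\mathbb ES(t)\ge1/(200A)$.

By Lemma 4, each period of $T$ iterations samples the optimum with probability at least an absolute constant $c$, whatever happened before. Hence $\mathbb E\tau\le T/c$. ∎

### A.5 Proof of Theorem 2

By Theorem 3 we may assume $\kappa_*+\varepsilon\le\kappa\le3$. Start from any state. By Lemma 3 a),
$$\int_0^{\sigma_J}\frac{ds}{h_3(s)}\ge\int_0^{\sigma_J}\frac{ds}{h_\kappa(s)}\ge I(\kappa_*+\varepsilon)-1-o(1).$$
Since $1/h_3$ is integrable, $\sigma_J\ge\sigma_*$ for a constant $\sigma_*=\sigma_*(\varepsilon)>0$. It follows that $(J+1)m>n$. So the blocks $B_0,\dots,B_{J-1}$ cover all but fewer than $m$ positions.

Let $\Sigma=\sum_ik_i$. On BinVal, $\sum_iv_is_i=\sum_i(S_{i-1}-S_i)=1-S$. At the upper margin, a step is cancelled with probability $v(0)(1+s_i)/2\le(1+s_i)/n$. Capping at the lower margin only decreases $\Sigma$. Therefore
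$$\mathbb E_t\Delta\Sigma\le-(1-S)+\frac1n\sum_{i:k_i=0}(1+s_i).$$
For $t\ge L_*$, Lemma 3 bounds the expectation of the last term by
$$\sum_{b<J}\frac mn(1+\sigma_b)\Big(\frac1{\Phi(\sigma_b)}+\frac2\ell\Big)+o(1)=\sum_{b<J}\frac mn\,h(\sigma_b)+o(1)=1-\sigma_J+o(1).$$
Thus $\mathbb E\Delta\Sigma\le\mathbb ES(t)-\sigma_*/2$ for all $t\ge L_*$.

Take $T=\lceil8Kn/\sigma_*\rceil$, so that $L_*=o(T)$. Since $0\le\Sigma\le Kn$, summation gives $T^{-1}\sum_{t<T}\mathbb ES(t)\ge\sigma_*/4$. Lemma 4, applied to successive periods of length $T$, proves the theorem. ∎

### A.6 Proof of Theorem 4

Let $0\le\zeta\le1/K$ and $0<\lambda\le1/(4K)$. We use (4) with $B=\{1,\dots,n\}$ and $u=e^{-\lambda\psi}$, where
$$\psi(0)=0,\qquad \psi(k+1)-\psi(k)=1+\zeta k\quad(0\le k<M).$$
Then $k\le\psi(k)\le2k$. Hence $p(k)\le e^{-k/K}\le u(k)$, and iteration $t$ samples the optimum with conditional probability at most $2U(t)$.

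Write $\Sigma=\sum_ik_i$, $V=\sum_iv_i$ and $N=\#\{i:k_i>0\}$. We have $N\le\Sigma$ and $U\le e^{-\lambda\Sigma}$.

**One step.** From $e^z\le1+z+z^2$ for $|z|\le1$, we get
$$\mu(k)-1\le4\lambda^2+\begin{cases}-\lambda/2,&k=0,\\-\lambda\zeta/2,&0<k<M,\\ \lambda,&k=M.\end{cases}$$
Every $v_i$ is at least $v(0)=\frac2n(1-\frac1n)$, with equality at level $M$. Therefore
$$\frac1\lambda\sum_iv_i(\mu(k_i)-1)\le-\frac{v(0)(n-N)}2+v(0)N-\frac\zeta2(V-2)+4\lambda V\le-1+\frac{3N+1}n+\zeta+\Big(4\lambda-\frac\zeta2\Big)V .\tag{10}$$

The right side of (4) equals
$$\prod_i\big(1+v_i(\mu(k_i)-1)\big)\cdot\big(1+\widetilde{\mathbb E}\,r(k_{i^*})\big),$$
where $r(k_{i^*})=0$ if $D=\emptyset$. Under $\widetilde{\mathbb P}$, the position $i^*$ is uniform in $D$, and $D$ contains each $i$ independently with probability
$$\tilde v_i=\frac{v_i\mu(k_i)}{1+v_i(\mu(k_i)-1)}\in[v_i/2,\,2v_i].$$
By Jensen's inequality,
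$$\widetilde{\mathbb P}(i^*=i)=\tilde v_i\,\widetilde{\mathbb E}\frac1{1+|D\setminus\{i\}|}\ge\frac{\tilde v_i}{1+2V}.$$
If $N\le n/2$, summing over the positions at level 0 gives $\widetilde{\mathbb P}(k_{i^*}=0)\ge1/(8(1+V))$.

We also have $r(0)\le\lambda/2$, and $r(k)\le\lambda(1+\zeta M)$ for all $k$. Combining these bounds with (10),
$$\frac1\lambda\ln\frac{\mathbb E_tU(t+1)}{U(t)}\le\frac{3N+1}n+2\zeta K+\Big(4\lambda-\frac\zeta2\Big)V-\frac{\mathbf 1_{\{N\le n/2\}}}{16(1+V)} .\tag{11}$$

**Choice of parameters.** Let $\delta=1/2000$. In each of two cases we choose $\Sigma_*\le n/2$ such that (11) is nonpositive whenever $\Sigma\le\Sigma_*$.

*(i)* For $K\le n^{1/3}$, take $\zeta=\delta^2/K^2$, $\lambda=\zeta/16$ and $\Sigma_*=\delta^2n/K$. By the inequality of arithmetic and geometric means,
$$\frac{\zeta V}4+\frac1{16(1+V)}\ge\frac{\sqrt\zeta-\zeta}4 .$$
So (11) is at most $7\delta^2/K-\delta/(4K)<0$. Here $\lambda\Sigma_*=\delta^4n/(16K^3)$.

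*(ii)* For $K\le n$, put $\Gamma_0=\min(\sqrt K,\sqrt{n/K})\ge1$. Take $\zeta=0$, $\lambda=\delta/K$ and $\Sigma_*=\delta K\Gamma_0$. Since $V\le2+2\Sigma/K$, we have $1+V\le4\Gamma_0$. Using $K\Gamma_0^2\le n$ and $\Gamma_0^2\le K$, we find that (11) is at most $20\delta/\Gamma_0-1/(64\Gamma_0)<0$. Here $\lambda\Sigma_*=\delta^2\Gamma_0$.

**Conclusion.** In every state, (11) is at most 6 in case (i), and at most $6+8\lambda(1+\Sigma/K)$ in case (ii). In both cases $\mathbb E_tU(t+1)\le2e^{-\lambda\Sigma/2}$. Distinguishing $\Sigma\le\Sigma_*$ from $\Sigma>\Sigma_*$, we obtain
$$\mathbb E_tU(t+1)\le U(t)+2e^{-\lambda\Sigma_*/2}.$$
Initially $\Sigma\ge n>\Sigma_*$, so $\mathbb EU(t)\le2(t+1)e^{-\lambda\Sigma_*/2}$. Summing over $t<T$ gives
$$\mathbb P(\tau\le T)\le4T^2e^{-\lambda\Sigma_*/2}.$$
Taking the better of the two cases proves the first assertion. Case (i) is not needed for $K>n^{1/3}$, where $n/K^3<\Gamma_0$.

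**Integer $K$.** Let $2\le K\le n^{1/3}$ be an integer, and set $M=K$. Replace $k_i$ by a counter that starts at $\lfloor K/2\rfloor$. The counter decreases by one at each attempted upward step of $p_i$, increases by one at each attempted downward step, and is capped to $\{0,\dots,K\}$.

Induction on $t$ gives $k_i\le K(1-p_i)+K/n$. Hence $k_i=K$ forces $v_i=v(0)$, and $p_i\le e^{-k_i/(2K)}\le u(k_i)$. Together with $v_i\ge v(0)$, these are the only relations between levels and frequencies used in case (i). That case therefore applies unchanged. ∎
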